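\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\View}{\mathrm{View}}
\newcommand{\Sim}{\mathrm{Sim}}

\title{On Secure Computation by Anonymous Users in the Shuffle Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{shuffle model}, $n$ users apply the same randomizer to their inputs, and an analyzer receives the multiset of all their messages. We show that this suffices for general secure computation at polynomial cost. Every symmetric randomized function with branching programs of size $s$ has a one-round protocol with $\poly(n,s,\kappa)$ messages per user and error $2^{-\kappa}$. The protocol needs no user identities, no shared randomness and no computational assumption. It strengthens the universality theorem of Bitansky, Erabelli, Garg and Ishai~\cite{BEGI} in two ways. The encoding of a user does not depend on her index, and security is multiplicative: every possible view has its ideal probability up to a factor $e^{\pm 2^{-\kappa}}$.

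As a consequence, every symmetric differentially private mechanism with small branching programs has an efficient anonymous shuffle protocol with essentially the same privacy parameters, including under pure differential privacy. For example, parities on $d$ bits can be learned with $O(d)$ users and polynomial communication. Protocols that tolerate drop-outs need exponentially many users for this task.
\end{abstract}

\section{Introduction}

The shuffle model~\cite{IKOS,Prochlo,CSUZZ,EFMRTT} describes a population that reports to an untrusted analyzer over an anonymous channel. User $i$ holds an input $x_i$ and sends a multiset $R(x_i)$ of messages. The analyzer sees only the union of these multisets. In the standard definition~\cite{CSUZZ,Cheu}, all users run the \emph{same} randomizer $R$. They know how many they are, but nobody has numbered them or given them roles. We call such protocols \emph{anonymous}.

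We ask three questions about this model.
\begin{enumerate}
\item Can anonymous users securely compute general functions in one round, with polynomial communication?
\item Can they efficiently match the accuracy of a trusted curator, even under pure differential privacy?
\item The known exponential lower bounds for learning assume robustness to drop-outs. Do they hold for all protocols with polynomial communication?
\end{enumerate}

\paragraph{Computing without Identities}
Ishai, Kushilevitz, Ostrovsky and Sahai~\cite{IKOS} showed that shuffling implements secure addition. Beimel, Haitner, Nissim and Stemmer~\cite{BHNS} obtained general secure computation with two rounds of shuffling. For one round, Halevi, Ishai, Kushilevitz and Rabin~\cite{HIKR} introduced \emph{additive randomized encodings}. These are tuples of local maps, one for each party, such that the sum of the encoded inputs reveals the value of a function and nothing else. They constructed such encodings for general functions under a cryptographic assumption. The closest work to ours is that of Bitansky, Erabelli, Garg and Ishai~\cite{BEGI}, who removed the assumption. Their encodings are statistically secure, and are efficient for functions in $\mathrm{NC}^1$ or $\mathrm{NL}$.

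An additive randomized encoding presumes that each party knows which map is hers. Anonymous users cannot simply guess. Random guesses form a valid numbering with probability $n!/n^n$. Enlarging the range of the guesses leaves roles unclaimed, and an analyzer can play an unclaimed role herself, as often as she likes. We know of no earlier way to remove the indices at polynomial cost. Our main theorem does so. It concerns \emph{symmetric} mechanisms, whose output distribution does not depend on the order of the inputs, since anonymous users can compute no others.

\begin{theorem}[Anonymous Computation]\label{thm:main}
Let $n\ge2$ and $\kappa\ge1$, and let $M$ be a symmetric $n$-user mechanism of size $s$. There is an anonymous one-round shuffle protocol with the following properties on every input $x$.
\begin{itemize}
\item The output of the analyzer is $2^{-\kappa}$-close to $M(x)$ in total variation distance.
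\item For a randomized map $\Sim$ that does not depend on $x$, every view has the same probability in the protocol as under $\Sim(M(x))$, up to a factor $e^{\pm2^{-\kappa}}$.
\item Each user sends at most $\poly(n,s,\kappa)$ messages of $O(\log(ns\kappa))$ bits. The randomizer and the analyzer run in time $\poly(n,s,\kappa)$.
\end{itemize}
\end{theorem}

Size is measured by mod-$2$ branching programs (Definition~\ref{def:size}). Mechanisms computable in $\mathrm{NC}^1$, in logarithmic space, or by linear algebra over $\F_2$ have polynomial size. The theorem also holds with a secure XOR in place of the shuffler.

Two limitations should be stated. First, as in the basic definition of the model, all $n$ users must follow the protocol, and none may collude with the analyzer. By the lower bounds discussed below, a general theorem cannot tolerate the usual fraction of drop-outs. Second, we do not obtain polynomial communication for all polynomial-size circuits. That would give polynomial-size statistically secure garbling for all such circuits, which is a long-standing problem.

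\paragraph{Private Mechanisms}
The known separations between the shuffle model and the central model of differential privacy all restrict the protocol, by limiting its communication or by requiring robustness; see the survey~\cite{Cheu}. For approximate privacy and indexed users, \cite{BEGI} shows that there is no separation without such restrictions. Statistical security does not preserve \emph{pure} privacy, however, since a rare view may reveal everything. Pure protocols have instead been designed one task at a time: for sums and histograms~\cite{GGKMPV,CY,GKM}, and for uniformity testing~\cite{CY}. Ghazi, Kumar and Manurangsi~\cite{GKM} ask for a wider study of the pure case. The multiplicative guarantee in Theorem~\ref{thm:main} gives a general answer.

\begin{theorem}[Private Mechanisms]\label{thm:dp}
If the mechanism $M$ in Theorem~\ref{thm:main} is $(\ve,\delta_0)$-differentially private, then the protocol is $(\ve+2^{1-\kappa},2\delta_0)$-differentially private. In particular, it is purely private when $M$ is.
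\end{theorem}

\paragraph{Additional Results: Learning Parities}
Parity is the standard example separating central from local privacy~\cite{KLNRS}. Shuffle protocols that remain private when most users drop out need $2^{\Omega(d)}$ users to learn parities on $d$ bits. Cheu and Ullman~\cite{CU} proved this for agnostic learning, and Nissim and Yan~\cite{NY} for the realizable case. We show that robustness cannot be replaced by efficiency in the latter bound.

\begin{theorem}[Learning Parities]\label{thm:parity}
For all $d\ge1$ and $\ve,\alpha\in(0,1/2)$, there is an anonymous, purely $\ve$-differentially private shuffle protocol with $O(d/(\ve\alpha))$ users and running time $\poly(d,1/\ve,1/\alpha)$ with the following property. If the users hold independent examples from any distribution on $\F_2^d$, labeled by a parity, then with probability at least $1/5$ it outputs a parity of error at most $\alpha$.
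\end{theorem}

\subsection{Approach}

\paragraph{Anonymity}
We first let users send vectors over $\F_2$, of which the analyzer sees the sum. The basic obstacle is that the analyzer can add the vector of a simulated user. If the protocol still worked with $n+1$ users, she could evaluate the function on any extra input of her choice. So a general protocol must be sensitive to the exact number of users, although each user can only be responsible for a small part of the noise.

We get this sensitivity from erasures. A sum is secret-shared into many blocks, and each user erases each block with probability about $1/n$. A user can raise or lower her erasure rate, which changes the fraction of surviving blocks by about $1/n$. With polynomially many blocks, the sharing threshold can be placed inside this gap. The sum is then disclosed exactly when few enough users erase at the higher rate. In particular, it can be disclosed only if some role has been claimed, because the claimant erases \emph{less} than the others. Secret sharing against erasures goes back to the wire-tap channel~\cite{OW}, and the goal resembles conditional disclosure of secrets~\cite{GIKM}. Here it is achieved without shared randomness.

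Users can now choose roles at random. Each part of the computation is disclosed only if the roles it needs were each claimed once. The computation itself follows~\cite{HIKR}: one party garbles the function, and the others select labels by oblivious transfer.

\paragraph{Multiplicative Security}
Every step must also be secure on its rarest views. As in~\cite{GGKMPV,CY}, users occasionally behave in a way that ignores their input, and this makes revealing views deniable. The main work is to do so for oblivious transfer. We split the transcript into a sparse part that carries the output, and a dense part in which the dependence on the inputs is much smaller than the Gaussian fluctuations. A constant number of input-independent perturbations of the dense part then dominate this dependence at every point.

This gives inverse-polynomial error, which we reduce to $2^{-\kappa}$ by secret sharing. Amplification of this kind is standard~\cite{DKS}; see~\cite{HMSS} for multiplicative leakage.

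\section{Preliminaries}

\subsection{Parameters}
The number of users is $n\ge2$, the size of the mechanism is $s$, and the security parameter is $\kappa\ge1$. We use $\delta$ for errors in security and $\beta$ for errors in correctness.

Our randomizers use uniform bits, and draw from explicit rational distributions on sets of polynomial size. The nonzero probabilities of these distributions are at least $2^{-\poly(n,s,\kappa)}$. Polynomially many fair coins therefore reproduce them up to an exponentially small relative error. By Fact~\ref{fact:close} this does not affect the theorems, and we ignore it from now on.

\subsection{Definitions}

\begin{definition}
For distributions on a finite set, we write $P\approx_\delta Q$ if $e^{-\delta}Q(\omega)\le P(\omega)\le e^{\delta}Q(\omega)$ for every $\omega$.
\end{definition}

\begin{definition}
In a \emph{shuffle protocol}, each user maps her input to a multiset of messages using private coins, and the view is the union of these multisets. In an \emph{additive protocol}, she maps it to a vector over $\F_2$, and the view is the sum of these vectors. A protocol is \emph{anonymous} if all users apply the same map. Its \emph{cost} is the running time of the users and the analyzer.
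\end{definition}

A protocol is $(\ve,\delta_0)$-differentially private if $\Pr[\View(x)\in A]\le e^\ve\Pr[\View(x')\in A]+\delta_0$ for all events $A$ and all inputs $x,x'$ that differ in one user. Privacy is \emph{pure} if $\delta_0=0$. The next definition is that of Cheu and Yan~\cite{CY}.

\begin{definition}
A protocol \emph{$(\delta,\beta)$-realizes} a possibly randomized function $F$ if two conditions hold for all $x$. The output of the analyzer is $\beta$-close to $F(x)$ in total variation distance, and $\View(x)\approx_\delta\Sim(F(x))$ for a fixed randomized map $\Sim$. If $\delta=\beta=2^{-\kappa}$, we say that the protocol \emph{$\kappa$-realizes} $F$.
\end{definition}

\begin{definition}\label{def:size}
A \emph{mod-$2$ branching program} is a directed acyclic graph with a source and a sink, whose edges are labeled by literals or by the constant $1$. Its value is the parity of the number of source--sink paths on which all labels are true.

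A mechanism $M$ has \emph{size} $s$ if $M(x)=f(x,\rho)$ for a uniform bit string $\rho$, where $x$, $\rho$ and the output have at most $s$ bits each, and each output bit of $f$ has such a program with at most $s$ edges.
\end{definition}

\section{Guarded Sums}\label{sec:guard}

This section contains our tool for breaking symmetry. Let $0\le t\le n$. In the function $\mathrm{Gate}_t$, user $i$ holds a vector $z_i\in\F_2^L$ and a bit $c_i$. Let $k$ be the number of users with $c_i=1$. The output is $(k,\sum_iz_i)$ if $k\le t$, and $(k,\bot)$ otherwise.

\begin{lemma}\label{lem:gate}
$\mathrm{Gate}_t$ is $\kappa$-realized by an anonymous additive protocol of cost $\poly(n,L,\kappa)$.
\end{lemma}

A \emph{guard} is a list of at most four conditions of the form ``at most $t$ users have property $\pi$.'' Each user knows which properties she has. The \emph{guarded sum} of vectors $z_1,\dots,z_n$ outputs the number of users with each listed property. If all the conditions hold, it also outputs $\sum_iz_i$, and we say that it \emph{opens}.

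The requirement ``exactly one user has $\pi$'' consists of two conditions: at most one user has $\pi$, and at most $n-1$ users lack it. The second condition is where we use that $n$ is known.

\begin{lemma}\label{lem:guard}
Every guarded sum on $\F_2^L$ is $\kappa$-realized by an anonymous additive protocol of cost $\poly(n,L,\kappa)$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:guard}.

\section{Oblivious Transfer and Addition}\label{sec:basic}

We need two more protocols. The first is for two parties with distinct roles. In the function $\mathrm{OT}$, a \emph{sender} holds bits $u,v$, a \emph{receiver} holds a bit $b$, and the analyzer learns $ub+v\in\F_2$. Applied coordinatewise, it lets the receiver choose which of two strings of the sender the analyzer learns. The second protocol is for $\mathrm{XOR}$, the sum in $\F_2$ of one bit from each user.

\begin{lemma}\label{lem:basic}
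$\mathrm{OT}$ is $\kappa$-realized by a two-party additive protocol of cost $\poly(\kappa)$. $\mathrm{XOR}$ is $\kappa$-realized by an anonymous shuffle protocol of cost $\poly(n,\kappa)$.
\end{lemma}

Statistically secure versions of these statements follow from~\cite{BEGI} and~\cite{IKOS}, respectively. We obtain the multiplicative versions in three steps, whose proofs are in Appendix~\ref{app:basic}.

\begin{itemize}
\item[Step 1] We construct oblivious transfer with constant error and small leakage.
\begin{lemma}\label{lem:weakot}
For every $\delta\in(0,1)$, $\mathrm{OT}$ is $(\delta,1/3)$-realized by an additive protocol of cost $\poly(1/\delta)$.
\end{lemma}

\item[Step 2] We do the same for addition. This step is due to Cheu and Yan~\cite{CY}, and we include a short proof of the case that we need.
\begin{lemma}\label{lem:weakxor}
For every $\delta\in(0,1)$, $\mathrm{XOR}$ is $(\delta,1/3)$-realized by an anonymous shuffle protocol of cost $\poly(n,1/\delta)$.
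\end{lemma}

\item[Step 3] We make both errors exponentially small. Let $F$ be a deterministic function with one output bit. A \emph{$k$-private splitting} of $F$ is a local randomized map from an input $x$ to inputs $w_1,\dots,w_r$ of $F$, with two properties. Writing $o=(F(w_j))_{j\le r}$, we have $\sum_jo_j=F(x)$ in $\F_2$. For each $I\subseteq[r]$ with $|I|<k$, the law of $(o,(w_j)_{j\in I})$ depends only on $F(x)$.
\begin{lemma}\label{lem:amp}
Suppose that $F$ has an efficient $(\kappa+1)$-private splitting into $r$ parts, and is $(\delta,1/3)$-realized at cost $\poly(n,1/\delta)$ for every $\delta$. Then $F$ is $\kappa$-realized in the same model at cost $\poly(n,r,\kappa)$. The protocol is anonymous if the splitting and the given protocols are.
\end{lemma}
\end{itemize}

\section{Anonymous Computation}\label{sec:main}

We now describe the protocol of Theorem~\ref{thm:main}. Write $M(x)=f(x,\rho)$. User $i$ draws a uniform string $\rho_i$ of the same length as $\rho$, and forms the \emph{record} $(1,x_i,\rho_i)\in\{0,1\}^D$. She keeps this record throughout. Define
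\[
y=f\Big(\mathrm{sort}(x_1,\dots,x_n),\ \sum_i\rho_i\Big),
\]
where the sum is over $\F_2$. Since $M$ is symmetric, $y$ is distributed as $M(x)$.

A \emph{table} consists of $n^2$ slots, each holding $D$ bits. Let $g$ be the following function of a table. If exactly $n$ slots begin with $1$, then $g$ reads them as records and returns $(1,y)$, with $y$ computed from those records as above. Otherwise it returns the zero string.

A \emph{garbling} of $g$ assigns two random labels $\Lambda_{a,j,0},\Lambda_{a,j,1}$ to each slot $a$ and position $j\in[D]$. For any table $w$, the labels $\Lambda_{a,j,w_{a,j}}$ reveal $g(w)$ and nothing else (Fact~\ref{fact:garble}).

The users run $6(\kappa+2)$ independent trials of the following form, in parallel.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\begin{enumerate}
\item Each user picks a uniform slot. Independently, she becomes a \emph{leader} with probability $1/n$. Each leader draws a garbling of $g$.
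\item For each slot $a$, the users compute a sum $A_a$ with the guard ``exactly one leader, and exactly one user in slot $a$.''

For each $j\in[D]$, this sum has coordinates for an oblivious transfer of strings. A leader contributes the sender's vectors for $(\Lambda_{a,j,0},\Lambda_{a,j,1})$. A user in slot $a$ contributes the receiver's vectors for the $j$th bit of her record. A user with both roles adds the two, using independent coins. All other users contribute zero.
\item For each slot $a$, the users compute a sum $B_a$ with the guard ``exactly one leader, and no user in slot $a$.'' A leader contributes $(\Lambda_{a,j,0})_{j\in[D]}$, and all other users contribute zero.
\end{enumerate}
\end{minipage}}
\end{center}

The transfers use Lemma~\ref{lem:basic} and the guarded sums use Lemma~\ref{lem:guard}. The result is an anonymous additive protocol. Each of its coordinates is then sent through the shuffler with the $\mathrm{XOR}$ protocol of Lemma~\ref{lem:basic}.

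Call a trial \emph{good} if it has exactly one leader and no two users share a slot. The analyzer finds a good trial, collects one label for every position of the table, and decodes $y$. The analysis is in Appendix~\ref{app:main}.

\section{Private Mechanisms and Learning Parities}\label{sec:dp}

Theorem~\ref{thm:dp} holds because the view is multiplicatively close to a post-processing of $M(x)$. For Theorem~\ref{thm:parity}, we apply it to the following learner.

\begin{lemma}[\cite{KLNRS}]\label{lem:klnrs}
Let $\ve\le1/2$. Consider the algorithm that outputs $\bot$ with probability $1/2$, and otherwise proceeds as follows. It keeps each example independently with probability $\ve/4$. It then outputs a uniformly random parity consistent with the kept examples, or $\bot$ if there is none.

This algorithm is purely $\ve$-differentially private. Given $O(d/(\ve\alpha))$ independent examples labeled by a parity, it outputs a parity of error at most $\alpha$ with probability at least $1/4$.
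\end{lemma}

This learner is symmetric, so it remains only to bound its size. We do this in Appendix~\ref{app:dp}.

\appendix

\section{Useful Tools}

\subsection{Multiplicative Closeness}

\begin{fact}\label{fact:close}
The relation $\approx_\delta$ is preserved by applying a randomized map to both sides, and by taking mixtures with the same weights. The parameters add along chains and under independent products.
\end{fact}

To prove security for a deterministic $F$, it suffices to show that $\View(x)\approx_\delta\View(x')$ whenever $F(x)=F(x')$. The simulator then runs the protocol on a fixed preimage of its input.

Protocols are run in parallel by giving them disjoint coordinates, or disjoint tags for their messages.

\begin{fact}[Substitution]\label{fact:sub}
Suppose that the users locally compute random inputs $w_1,\dots,w_r$ for deterministic functions $F_1,\dots,F_r$. They then run, in parallel and with fresh coins, protocols that $(\delta,\beta)$-realize these functions. Let $o_j=F_j(w_j)$. Then the view is $\approx_{r\delta}$ to $(\Sim_j(o_j))_{j\le r}$, and all the $o_j$ are decoded correctly with probability at least $1-r\beta$.
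\end{fact}
\begin{proof}
Given the $w_j$, the executions are independent. Apply Fact~\ref{fact:close} and a union bound, and then average over the $w_j$.
\end{proof}

\subsection{Branching Programs and Garbling}

A deterministic branching program is also a mod-$2$ program, since it has at most one accepting path. A mod-$2$ program is negated by adding an edge from source to sink, and two programs are conjoined by placing them in series. A program can be substituted for a literal by putting it in place of the edge. Hence a constant number of layers of composition preserves polynomial size.

\begin{fact}[\cite{IK}]\label{fact:garble}
Let $g$ be a function on $\{0,1\}^N$ whose output bits are given by mod-$2$ branching programs. In time polynomial in $N$ and the total size of the programs, one can sample strings $(\Lambda_{j,0},\Lambda_{j,1})_{j\le N}$ of equal length with the following property. For every $w$, the law of $(\Lambda_{j,w_j})_{j\le N}$ depends only on $g(w)$, and $g(w)$ can be computed from these strings in polynomial time.
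\end{fact}

The perfect encoding of~\cite{IK} has the form $\xi_0+\sum_jw_j\xi_j$, where the random vectors $\xi_j$ do not depend on $w$. The form above follows by setting $\Lambda_{j,b}=b\xi_j+\mu_j$, with the $\mu_j$ uniform subject to $\sum_j\mu_j=\xi_0$.

\section{Details from Section~\ref{sec:guard}}\label{app:guard}

\begin{proof}[Proof of Lemma~\ref{lem:gate}]
Set
\[
p=\frac1{2n},\qquad q_k=(1-p)^{n+k}\quad(0\le k\le n),\qquad \gamma=\frac1{50n},\qquad \eta=\frac{2^{-\kappa}}{3n}.
\]
Then $q_k\in[1/4,3/4]$ and $q_{k-1}-q_k=pq_{k-1}\ge1/(8n)$.

Let $J=Cn^2(L+\kappa+n)$ for a large integer constant $C$, and let $h=\lceil J(q_t-\gamma)\rceil$. Let $K$ be the field of order $2^{L+\kappa+\lceil\log_2J\rceil+2}$. We regard $\F_2^L$ as a subspace of $K$, and fix distinct nonzero points $a_1,\dots,a_J\in K$. If $C$ is large enough, then
\begin{equation}\label{eq:J}
|K|\,\eta^{-1}e^{-J/(64n^2)}\le2^{-\kappa}
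\qquad\text{and}\qquad
2e^{-2J\gamma^2}\le 2^{-\kappa}/3 .
\end{equation}

\emph{The protocol.} With probability $\eta$, user $i$ becomes a \emph{decoy}: she replaces $z_i$ by a uniform element of $K$ and sets $c_i=0$.

She then draws a uniform polynomial $f_i$ over $K$ of degree less than $h$ with $f_i(0)=z_i$, as in~\cite{Shamir}. She forms the blocks $(f_i(a_j),0)\in K^2$ for $j\in[J]$. Independently for each $j$, she \emph{erases} block $j$ with probability $1-(1-p)^{1+c_i}$, which means that she replaces it by a uniform element of $K^2$. She sends the $J$ blocks.

Let $f=\sum_if_i$, and let $U$ be the set of blocks that nobody erased. For $j\in U$, block $j$ of the view is $(f(a_j),0)$. The other blocks are uniform and independent of everything else. If $k'$ users have $c_i=1$ after the decoy step, then each $j$ lies in $U$ independently with probability $q_{k'}$.

\emph{Correctness.} There is a decoy with probability at most $2^{-\kappa}/3$. Some erased block has second coordinate zero with probability at most $J/|K|\le2^{-\kappa}/4$. In the absence of decoys, Hoeffding's inequality and~\eqref{eq:J} give $\big||U|/J-q_k\big|<\gamma$ except with probability $2^{-\kappa}/3$.

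Outside these three events, the analyzer knows $U$. She also knows $k$, because the values $q_k$ are more than $2\gamma$ apart. If $k\le t$, then $|U|\ge h$, and she interpolates $f(0)=\sum_iz_i$.

\emph{Security.} The view is a randomized function of $V=(U,(f(a_j))_{j\in U})$, so it suffices to consider $V$. If there is a decoy, then $f(0)$ is uniform, and the conditional law of $k'$ depends only on $k$. Thus
\[
\Pr[V=\omega]=P_{k,z}(\omega)+H_k(\omega),\qquad z=\textstyle\sum_iz_i,
\]
where $P_{k,z}$ accounts for the executions without decoys and $H_k$ for the rest. This law depends only on $(k,z)$, which settles the case $k\le t$.

Let $k>t$. If $|U|<h$, then the values $f(a_j)$ for $j\in U$ are uniform and independent, so $P_{k,z}(\omega)$ does not depend on $z$.

Now suppose that $|U|=\theta J\ge h$. Since $k\ge1$, some user has $c_i=1$. We bound $H_k(\omega)$ from below by the executions in which she is the only decoy. Any list of shares is at most $|K|$ times as likely under $f(0)=z$ as under a uniform $f(0)$. Therefore
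\[
\frac{P_{k,z}(\omega)}{H_k(\omega)}\le\frac{|K|}{\eta}\,e^{-J\ell(\theta)},
\qquad
\ell(\theta)=\theta\ln\frac{q_{k-1}}{q_k}+(1-\theta)\ln\frac{1-q_{k-1}}{1-q_k},
\]
whenever $P_{k,z}(\omega)>0$.

Put $\Delta=q_{k-1}-q_k\ge1/(8n)$. The function $\ell$ is affine and increasing. Its slope is at most $16\Delta/3$, because $q(1-q)\ge3/16$ on $[1/4,3/4]$. Pinsker's inequality gives $\ell(q_{k-1})\ge2\Delta^2$. Moreover, $\theta\ge q_t-\gamma\ge q_{k-1}-\gamma$ and $\gamma\le4\Delta/25$. Hence
\[
\ell(\theta)\ge2\Delta^2-\tfrac{16}{3}\Delta\gamma\ge\Delta^2\ge\frac1{64n^2}.
\]
By~\eqref{eq:J}, $P_{k,z}(\omega)\le2^{-\kappa}H_k(\omega)$ for every $z$. So for fixed $k>t$, changing $z$ changes each probability by a factor of at most $1+2^{-\kappa}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:guard}]
Each user splits $z_i$ into uniform additive shares, one for each condition. The users run one gate for each condition on the corresponding shares, using Lemma~\ref{lem:gate} with parameter $\kappa+2$.

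If all the conditions hold, the gates output the counts and a uniform additive sharing of $\sum_iz_i$. Otherwise they output the counts and a proper subset of these shares, which is uniform. In both cases, the law of their outputs depends only on the output of the guarded sum, and their outputs determine it. Now apply Fact~\ref{fact:sub}.
\end{proof}

\section{Details from Section~\ref{sec:basic}}\label{app:basic}

\subsection{Oblivious Transfer with Small Leakage}

\begin{proof}[Proof of Lemma~\ref{lem:weakot}]
Let $q$ be an integer larger than a suitable absolute constant. Set $\tau=q^{-2}$ and $N=30q^4$. All implied constants in this proof are absolute.

\emph{Tags.} Let $S'$ be the standard basis of $\F_2^6$. Let $R=\{r_0,r_1,r_*\}$ consist of three other vectors, and let $S$ consist of the remaining $55$ vectors.

Every $d\neq0$ lies in $S+S'$. Indeed, of the six elements of $d+S'$, at most two lie in $S'$ and at most three lie in $R$.

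The sender's tag distribution $\lambda$ gives mass $\tau$ to each element of $R$, and spreads the rest uniformly on $S$. The receiver's distribution $\lambda'$ does the same with $S'$ in place of $S$. Let $p_d=\sum_a\lambda(a)\lambda'(a+d)$. The three sets are disjoint, so $p_0=3\tau^2$. For $a\in S$ and $a'\in S'$ we have $\lambda(a)\lambda'(a')\ge1/1320$. Hence $p_d\ge1/1320$ for every $d\ne0$.

\emph{The protocol.} The sender chooses a function $\phi:\F_2^6\to[-1,1]$, and the receiver chooses a function $\psi$ of the same kind. Values not specified below are zero. Independently, each party is \emph{normal} with probability $19/20$ and a \emph{decoy} otherwise.
\begin{itemize}
\item A normal sender sets $\phi(r_0)=(-1)^v$ and $\phi(r_1)=(-1)^{u+v}$.
\item A normal receiver sets $\psi(r_b)=1$.
\item A decoy sender draws uniform $\alpha\in\{-1,0,1\}$, $\zeta\in\{-1,1\}$ and $a\in S$. She sets $\phi(r_*)=\alpha$ and $\phi(a)=\zeta/q$.
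\item A decoy receiver draws a uniform $a'\in S'$. She sets $\psi(r_*)=1$ and $\psi(a')=1/q$.
\end{itemize}
The sender then draws $N$ independent pairs. Each consists of a tag from $\lambda$ and a sign whose conditional mean is the value of $\phi$ at that tag. The receiver does the same with $\lambda'$ and $\psi$. Signs are encoded as bits, so addition multiplies them.

Given $\phi$ and $\psi$, the view consists of $N$ independent pairs $(d_j,\sigma_j)$, with
\[
\Pr[(d_j,\sigma_j)=(d,\sigma)]=\frac{p_d}2(1+\sigma t_d),
\qquad
t_d=\frac1{p_d}\sum_{a}\lambda(a)\lambda'(a+d)\phi(a)\psi(a+d).
\]
Write $t=(t_d)_{d\ne0}$. In the last sum, a term with one tag in $R$ is at most $\tau/q$ in absolute value, and a term with both tags in $R$ is at most $\tau^2$. This leaves three cases.
\begin{enumerate}
\item If both parties are normal, then $t_0=(-1)^{ub+v}/3$ and $\|t\|_\infty=O(q^{-3})$.
\item If exactly one is a decoy, then $t_0=0$ and $\|t\|_\infty=O(q^{-3})$.
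\item If both are decoys, then $t_0=\alpha/3$, and $t$ is within $O(q^{-3})$ of $\zeta c\,q^{-2}e_{a+a'}$ in every coordinate. Here $e_d$ is a unit vector and $c=\lambda(a)\lambda'(a')/p_{a+a'}\in[1/1320,1]$.
\end{enumerate}

\emph{Correctness.} The analyzer reads the output from the sign of $\sum_{j:d_j=0}\sigma_j$. In case 1, this sum has mean $30(-1)^{ub+v}$ and variance at most $Np_0=90$. By Chebyshev's inequality it has the right sign with probability at least $9/10$. Case 1 has probability at least $9/10$, so the total error is at most $1/5$.

\emph{Security.} Fix a view $\omega=(d_j,\sigma_j)_{j\le N}$. Its probability given $\phi$ and $\psi$ is $W\,\Psi(t_0)\,\Phi(t)$, where
\[
W=\prod_j\frac{p_{d_j}}2,\qquad
\Psi(t_0)=\prod_{j:d_j=0}(1+\sigma_jt_0),\qquad
\Phi(t)=\prod_{j:d_j\ne0}(1+\sigma_jt_{d_j}).
\]
Let $P(\omega)$ be the average of this quantity over $\phi$ and $\psi$. Let $Q(\omega)$ be the same average with $t$ replaced by $0$ in cases 1 and 2. Then $Q$ is a probability distribution, and it depends on the inputs only through $ub+v$. Let $H(\omega)$ be the contribution of case 3, which is common to $P$ and $Q$.

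For $d\neq0$ let $G_d=\sum_{j:d_j=d}\sigma_j$, and let $\Gamma=q^{-2}\max_{d\neq0}|G_d|$. Since $|\ln(1+x)-x|\le x^2$ for $|x|\le1/2$, we have
\begin{equation}\label{eq:log}
\Big|\ln\Phi(t)-\sum_{d\ne0}G_dt_d\Big|\le N\|t\|_\infty^2 .
\end{equation}
In cases 1 and 2, this gives $|\ln\Phi(t)|\le C_1(\Gamma+1)/q$ for an absolute constant $C_1$. So for large $q$,
\begin{equation}\label{eq:leak}
|\Phi(t)-1|\le\frac{C_1(\Gamma+1)}q\,e^{C_1(\Gamma+1)/q}=O(1/q)\cdot e^{\Gamma/2000},
\end{equation}
uniformly in $\Gamma\ge0$.

For case 3, choose $d\ne0$ maximizing $|G_d|$. Choose $a\in S$ and $a'\in S'$ with $a+a'=d$, and a sign $\zeta$ with $\zeta G_d=|G_d|$. For each of the three values of $\alpha$, both parties are decoys and make exactly these choices with probability $\Omega(1)$. When they do, \eqref{eq:log} gives
\[
\ln\Phi(t)\ge\frac{\Gamma}{1320}-O(\Gamma/q)-O(1)\ge\frac\Gamma{2000}-O(1).
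\]
Consequently,
\begin{equation}\label{eq:floor}
H(\omega)\ge\Omega(1)\cdot W e^{\Gamma/2000}\max_{\alpha\in\{-1,0,1\}}\Psi(\alpha/3).
\end{equation}
In cases 1 and 2, the value of $t_0$ is one of the three numbers $\alpha/3$. Thus~\eqref{eq:leak} and~\eqref{eq:floor} give
\[
|P(\omega)-Q(\omega)|\le O(1/q)\,H(\omega)\le O(1/q)\,Q(\omega).
\]
This holds for every $\omega$, so a choice of $q=O(1/\delta)$ gives $P\approx_\delta Q$.
\end{proof}

\subsection{Addition with Small Leakage}

\begin{proof}[Proof of Lemma~\ref{lem:weakxor}]
Let $\eta=1/(3n)$, and let $T$ be a large integer. A user with bit $b$ sends $c$ copies of a fixed message. With probability $1-\eta$, she draws $c$ from $\mathrm{Bin}(T,1/2)$ conditioned on $c\equiv b\pmod2$. Otherwise she draws it uniformly from $\{0,\dots,T\}$. The parity of the total number of messages is correct with probability at least $2/3$.

The generating function of $c$ is $A+(-1)^bB$, where
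\[
A=(1-\eta)\Big(\frac{1+z}2\Big)^T+\eta U,\qquad
B=(1-\eta)\Big(\frac{1-z}2\Big)^T,\qquad
U=\frac{1+z+\dots+z^T}{T+1}.
\]
Consider flipping the bits of two users. If the bits differ, the law of their total does not change. If they agree, its generating function changes by $\pm4AB$. Before and after the change, it dominates $\eta^2U^2$ coefficientwise. We have
\[
AB=(1-\eta)^2\,\frac{(1-z^2)^T}{4^T}+\eta(1-\eta)\,\frac{(1-z^{T+1})(1-z)^{T-1}}{2^T(T+1)}.
\]
The absolute values of the coefficients of both terms, and those of $U^2$, are symmetric under $j\mapsto2T-j$. For $j\le T$ we have $[z^j]U^2=(j+1)/(T+1)^2$. Using $\binom{T-1}j/(j+1)=\binom T{j+1}/T$, we get
\[
\frac{|[z^j]AB|}{[z^j]U^2}\le\frac{(T+1)^2}{2^T}+\frac{T+1}T\binom T{j+1}2^{-T}=O(T^{-1/2}).
\]
So the flip changes each probability by a factor of at most $1+O(n^2T^{-1/2})$. Adding the counts of the other users preserves this bound. Any two inputs of equal parity are joined by at most $n$ such flips, so a choice of $T=O(n^6/\delta^2)$ suffices.
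\end{proof}

\subsection{Amplification}

\begin{proof}[Proof of Lemma~\ref{lem:amp}]
Repeat the given protocol $O(\kappa+\log r)$ times on the same input, and decode by majority. This reduces the correctness error to $2^{-\kappa}/r$. Choose $\delta=1/\poly(r,\kappa)$ small enough that, on input $w$, the repeated protocol produces the view $\omega$ with probability
\[
S_{F(w)}(\omega)\,(1+e(w,\omega)),\qquad |e(w,\omega)|\le\frac1{4r}.
\]
Here $S_0$ and $S_1$ are the simulated distributions.

Now split $x$ into $w_1,\dots,w_r$, and run the repeated protocol on each part. The sum of the outputs is correct except with probability $2^{-\kappa}$. A view $\omega=(\omega_1,\dots,\omega_r)$ has probability
\[
P_x(\omega)=\sum_{I\subseteq[r]}\E\Big[\prod_{j=1}^rS_{o_j}(\omega_j)\prod_{j\in I}e(w_j,\omega_j)\Big].
\]
Let $k=\kappa+1$, and let $B$ be the term with $I=\emptyset$. By the privacy of the splitting, each term with $|I|<k$, including $B$, depends only on $F(x)$. The other terms have total absolute value at most
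\[
B\sum_{i\ge k}\binom ri(4r)^{-i}\le\tfrac43\,4^{-k}B .
\]
Also $P_x(\omega)\ge(1-\frac1{4r})^rB\ge\frac34B$. So if $F(x)=F(x')$, then
\[
|P_x(\omega)-P_{x'}(\omega)|\le\tfrac83\,4^{-k}B\le4^{-\kappa}\min\{P_x(\omega),P_{x'}(\omega)\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Let $k=\kappa+1$. By Lemmas~\ref{lem:weakot}, \ref{lem:weakxor} and~\ref{lem:amp}, it suffices to give $k$-private splittings.

For $\mathrm{XOR}$, each user splits her bit into $k$ uniform additive shares, and $w_j$ consists of the $j$th shares of all users. For $|I|<k$, the shares indexed by $I$ are uniform and independent. Given these shares, the remaining outputs are uniform subject to all the outputs summing to $\mathrm{XOR}(x)$. This splitting is anonymous.

For $\mathrm{OT}$, the parties choose uniform additive sharings $u=\sum_iu_i$, $b=\sum_jb_j$ and $v=\sum_{i,j}v_{ij}$, with $i,j\in[k]$. Part $(i,j)$ has inputs $(u_i,v_{ij})$ and $b_j$, and output $o_{ij}=u_ib_j+v_{ij}$. Given all the $u_i$ and $b_j$, the outputs are uniform subject to summing to $ub+v$.

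A set $I$ of fewer than $k$ parts misses a row and a column. The shares $u_i$ and $b_j$ that occur in it are therefore uniform and independent. Together with the outputs, they determine the $v_{ij}$ that occur in it. So the joint law of the outputs and the inputs in $I$ depends only on $ub+v$.
\end{proof}

\section{Details from Section~\ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Cost.} Three things can be computed from a table in logarithmic space: whether exactly $n$ slots are occupied, any bit of the sorted list of inputs, and any bit of the sum of the coins. Substituting their branching programs into those of $f$ gives programs of size $\poly(n,s)$ for $g$. By Fact~\ref{fact:garble}, the labels have length $\poly(n,s)$.

The protocol has three layers: transfers, guarded sums and $\mathrm{XOR}$ protocols. We choose their security parameters in this order, so that the errors of each kind in each layer sum to at most $2^{-\kappa}/4$. The number of calls in a layer depends only on $n,s,\kappa$ and the earlier choices. So each parameter is $\kappa+O(\log(ns\kappa))$, and the total cost is $\poly(n,s,\kappa)$. A message only has to name the execution of Lemma~\ref{lem:weakxor} to which it belongs, which takes $O(\log(ns\kappa))$ bits. All users run the same program.

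\emph{Correctness.} A trial has exactly one leader with probability $(1-1/n)^{n-1}\ge1/e$. Independently, all users pick distinct slots with probability at least $1-\binom n2/n^2>1/2$. So each trial is good with probability more than $1/6$. No trial is good with probability at most $e^{-(\kappa+2)}\le2^{-\kappa}/4$.

Except with probability $\frac34\cdot2^{-\kappa}$, the analyzer correctly decodes all the coordinates, all the guarded sums, and all the transfers in the opened sums. The guarded sums tell her the number of leaders and the occupancy of each slot, so she can recognize a good trial. In that trial, $A_a$ opens for each occupied slot and gives the labels of its record. For each empty slot, $B_a$ opens and gives the labels of $0^D$. She thus holds the labels of a table whose value under $g$ is $(1,y)$, and she decodes $y$.

\emph{Security.} Apply Fact~\ref{fact:sub} to the $\mathrm{XOR}$ protocols, and then to the guarded sums. The view is $\approx_{2^{-\kappa}/2}$ to a fixed randomized function of the outputs of the guarded sums.

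Let $\mathcal C$ list the number of leaders and the occupancy of every slot, in every trial. These outputs consist of $\mathcal C$ and the opened sums, and $\mathcal C$ determines which sums open. In a trial that does not have exactly one leader, no sum opens. In any other trial, an opened $A_a$ is the sum of one sender's vectors and one receiver's vectors. It is therefore a list of views of two-party transfers.

Condition on the records, the roles and the garblings. The transfers in the opened sums are then independent, and Lemma~\ref{lem:basic} and Fact~\ref{fact:close} let us replace them by their simulations. After averaging again, the view is $\approx_{2^{-\kappa}}$ to a fixed randomized function of $\mathcal C$ and the following labels. For each trial with exactly one leader, we have
\begin{equation}\label{eq:labels}
\big(\Lambda_{a,j,w_{a,j}}\big)_{j\in[D]}\qquad\text{for every slot $a$ with at most one user.}
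\end{equation}
Here $w$ is the table whose slot $a$ holds the record of its occupant if there is exactly one, and holds $0^D$ otherwise.

If no two users share a slot in that trial, then $g(w)=(1,y)$, with the same $y$ in every trial. If two users share a slot, then $w$ contains fewer than $n$ records, and $g(w)$ is the zero string. So $g(w)$ is determined by $y$ and $\mathcal C$.

Given the records and the roles, the garblings of different trials are independent. By Fact~\ref{fact:garble}, the conditional joint law of the labels~\eqref{eq:labels} therefore depends only on $y$ and $\mathcal C$. Finally, $\mathcal C$ is independent of $y$, and its law does not depend on $x$.

The simulator, given $y$, samples $\mathcal C$, then samples these labels, and then applies the randomized function above. Since $y$ is distributed as $M(x)$, the theorem follows. Omitting the last layer proves the version with a secure XOR.
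\end{proof}

\section{Details from Section~\ref{sec:dp}}\label{app:dp}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
Let $\delta=2^{-\kappa}$. The mechanism $\Sim\circ M$ is $(\ve,\delta_0)$-differentially private. For neighboring $x,x'$ and any event $A$,
\begin{align*}
\Pr[\View(x)\in A]
&\le e^\delta\big(e^\ve\Pr[\Sim(M(x'))\in A]+\delta_0\big)\\
&\le e^{\ve+2\delta}\Pr[\View(x')\in A]+2\delta_0 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Run the learner of Lemma~\ref{lem:klnrs} with a privacy parameter that is a power of two in $[\ve/4,\ve/2]$. Each decision to keep an example is then a conjunction of fair coins. Replacing the discarded examples by zero rows gives a linear system $Xh=b$ over $\F_2$.

Call a coordinate $j$ \emph{free} if column $j$ of $X$ lies in the span of the earlier columns. Let $\xi\in\F_2^d$ be uniform. If the system is solvable, then it has a unique solution that agrees with $\xi$ on the free coordinates, and this solution is uniform among all solutions. Its $i$th bit is $1$ exactly when the system remains solvable after adding the equation $h_i=1$ and the equations $h_j=\xi_j$ for all free $j$.

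Solvability of linear systems over $\F_2$ has mod-$2$ branching programs of polynomial size~\cite{BDHM}. Being free is also a question of solvability. Each output bit of the learner is thus a composition of polynomial-size programs in a constant number of layers. So the learner has size $\poly(d,1/\ve,1/\alpha)$.

Apply Theorems~\ref{thm:main} and~\ref{thm:dp} with $\kappa=\lceil\log_2(1/\ve)\rceil+5$. The protocol is purely private with parameter at most $\ve/2+2^{1-\kappa}\le\ve$. It succeeds with probability at least $1/4-2^{-\kappa}\ge1/5$.
\end{proof}

\end{document}
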